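\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kernel}{\operatorname{Ker}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BT}{{\mathbb T}}
\newcommand{\BD}{{\mathbb D}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\VMO}{{\mathrm{VMO}}}
\newcommand{\wtil}[1]{{\widetilde{#1}}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
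\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Toeplitz operators: spectrum and invariant subspaces]{Toeplitz operators with symbol of finite energy: the spectrum and invariant subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the invariant subspace problem for Toeplitz operators on $H^p$ whose symbol has slightly more than half a derivative in $L^2$, or is absolutely continuous. Nothing is assumed about the range of the symbol. For every symbol in the Krein algebra the point, residual and continuous spectrum are determined up to a set of area zero, also inside the essential spectrum. If the energy of the symbol stays finite after inserting a factor $(\log\log|n|)^\ga$ with $\ga>1$, then either the operator or its adjoint has a set of eigenvalues of positive area, or the operator is decomposable. An example shows that this alternative fails for $\ga<1$.
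\end{abstract}

\subjclass[2020]{Primary 47B35, 47A15; Secondary 47A10, 47B40}
\keywords{Toeplitz operator, spectrum, hyperinvariant subspace, decomposable operator, Krein algebra}

\maketitle

\section{Introduction}

The starting point of this paper is the work \cite{GtHJR2} of Groenewald, ter Horst, Jaftha and Ran, who found the point, residual and continuous spectrum of a Toeplitz-like operator with rational symbol by counting zeroes and poles. We ask how far such a count reaches beyond rational symbols, and whether the operator can be decomposed along its spectrum when the count produces no eigenvectors. The second question leads to the invariant subspace problem for Toeplitz operators, which has been studied since \cite{P83} and is open even for continuous symbols.

We first fix the setting. Let $1<p<\infty$ and let $\BP$ be the Riesz projection of $L^p=L^p(\BT)$ onto $H^p$. For $\om\in L^\infty$ the Toeplitz operator on $H^p$ is given by $T_\om f=\BP(\om f)$, and $\cR(\om)$ denotes the essential range of $\om$. For $\ga\geq0$ put
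\[
\cK_\ga=\Big\{\om\in L^\infty \;\Big|\; \sum_{n\in\BZ}|n|\,\big(\log\log(|n|+16)\big)^\ga\,|\widehat\om(n)|^2<\infty\Big\}.
\]
Thus $\cK_0$ is the Krein algebra, which consists of the bounded functions whose harmonic extension has finite Dirichlet integral. Each $\cK_\ga$ contains all functions that are H\"older continuous of order greater than $1/2$. It also contains discontinuous functions whose essential range has interior points.

\medskip
\paragraph{\bf Main results}
A closed subspace is hyperinvariant for an operator $T$ if it is invariant under every bounded operator that commutes with $T$. Area measure is denoted by $A$.

\begin{theorem}\label{T:main1}
Let $\om\in L^\infty$ be nonconstant. Then $T_\om$ has a nontrivial hyperinvariant subspace in each of the following cases:
\begin{itemize}
\item[(a)] $\om\in\cK_\ga$ for some $\ga>1$;
\item[(b)] $\om$ is absolutely continuous;
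\item[(c)] $\om$ is H\"older continuous of some positive order, and there are $\ga>1$ and an open disc $U$ meeting $\om(\BT)$ such that $\int_U|\log\dist(\la,\om(\BT))|^\ga\,dA(\la)<\infty$.
\end{itemize}
\end{theorem}

In particular, the conclusion holds for every nonconstant symbol that is H\"older continuous of order greater than $1/2$. For smaller orders it holds as soon as $\om(\BT)$ has upper box dimension less than $2$ near one of its points.

The second main result extends the count of \cite{GtHJR2} to the Krein algebra. Let $\om\in\cK_0$ and let $\Om$ be its harmonic extension to $\BD$. For almost every $\la\in\BC$ the function $\Om-\la$ has finitely many zeroes, and the Jacobian $J_\Om$ vanishes at none of them. For such $\la$ set
\begin{equation}\label{kappa}
\ka(\la)=\sharp\{z\in\BD\mid \Om(z)=\la,\ J_\Om(z)>0\}-\sharp\{z\in\BD\mid \Om(z)=\la,\ J_\Om(z)<0\}.
\end{equation}
By the area formula, $\int\ka\,dA=\pi\sum_n n|\widehat\om(n)|^2$.

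\begin{theorem}\label{T:main2}
Let $\om\in\cK_0$. For all $\la$ outside a set of area zero, which does not depend on $p$,
\[
\dim\kernel(T_\om-\la)=\max\{-\ka(\la),0\},\qquad
\codim\overline{\Ran(T_\om-\la)}=\max\{\ka(\la),0\}.
\]
Up to sets of area zero, the point, residual and continuous spectrum and the resolvent set are
\begin{align*}
\si_{\rm p}(T_\om)&=\{\la\mid\ka(\la)<0\},& \si_{\rm r}(T_\om)&=\{\la\mid\ka(\la)>0\},\\
\si_{\rm c}(T_\om)&=\{\la\in\cR(\om)\mid\ka(\la)=0\},& \rho(T_\om)&=\{\la\notin\cR(\om)\mid\ka(\la)=0\}.
\end{align*}
\end{theorem}

The third main result is a spectral theorem for the case that $\ka$ vanishes. An operator $T$ on a Banach space $X$ is \emph{decomposable} if for every cover of $\BC$ by two open sets $U_1,U_2$ there are closed invariant subspaces $X_1,X_2$ with $X=X_1+X_2$ and $\si(T|X_i)\subset U_i$. It has \emph{property $(\beta)$} if, for analytic $X$-valued functions $f_n$ on any open set, $(T-\la)f_n(\la)\to0$ locally uniformly implies $f_n\to0$ locally uniformly.

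\begin{theorem}\label{T:main3}
Let $\om$ belong to $\cK_\ga$ for some $\ga>1$, or be absolutely continuous. If $\si_{\rm p}(T_\om)$ has area zero, then $T_\om$ has property $(\beta)$. If $\si_{\rm p}(T_\om)\cup\si_{\rm r}(T_\om)$ has area zero, then $T_\om$ is decomposable. On the other hand, there is a symbol in $\bigcap_{\ga<1}\cK_\ga$ for which the last implication fails for every $p$.
\end{theorem}

So if $\om$ is absolutely continuous, or H\"older continuous of order greater than $1/2$, and winds around no point, then $T_\om$ is decomposable. We do not decide the case $\ga=1$, and we do not settle the invariant subspace problem for general symbols.

\medskip
\paragraph{\bf Discussion of the literature}
Peller \cite{P83} obtained invariant subspaces on $H^2$ for continuous symbols under two hypotheses. The modulus of continuity $\varpi$ should satisfy $\int_0\varpi(t)(t\log(1/t))^{-1}dt<\infty$, and near one of its points $\om(\BT)$ should lie on a Lipschitz arc. For $C^2$ arcs he weakened the first hypothesis in \cite{P86}, and he treated piecewise continuous symbols in \cite{P93}. These theorems allow much weaker moduli of continuity than Theorem \ref{T:main1}(c), but their geometric hypothesis can fail at every point even for a Lipschitz symbol. M\"uller and Tomilov \cite{MT26}, who also review Peller's criteria, recently found invariant subspaces on $H^2$ when the polynomial hull of the spectrum is convex. Cases (a) and (b) of Theorem \ref{T:main1} involve no geometric hypothesis.

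Guo, Jiang, Wang and Zhu \cite{GJWZ26} proved that trace class perturbations of subnormal operators have invariant subspaces. For comparison, $T_\om$ is coupled to the rest of the multiplication operator on $L^2$ by two Hankel operators, and $\om\in\cK_0$ says only that these are Hilbert--Schmidt.

Eigenvalues in the essential spectrum were studied by Ahern and Clark \cite{AC85} and, for rational symbols, in \cite{GtHJR2}. The function $\ka$ is, up to sign, the density in the trace formula of Helton and Howe \cite{HH73}, and it is classical that $-\ka$ is the Fredholm index off the essential spectrum. Theorem \ref{T:main2} shows that it still counts eigenvectors almost everywhere on the essential spectrum.

The construction of spectral subspaces from a double logarithmic bound on the resolvent goes back to Lyubich and Matsaev \cite{LM62}; see Albrecht and Ricker \cite{AR03} for general thin spectra. We use Domar's theorem on subharmonic majorants \cite{D57} and Bishop's duality \cite{B59}, and case (c) of Theorem \ref{T:main1} is a rather direct application of these ideas. In case (a) the spectrum can have interior points, so that there is no resolvent to estimate. The new step is to show that $\om-\la$ nevertheless has, for almost every $\la$ and up to a power of $z$, a logarithm of vanishing mean oscillation. This lets us bound $(\om-\la)f$, in place of $f$, by $(T_\om-\la)f$.

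\medskip
\paragraph{\bf Overview}
Section \ref{S:Review} treats symbols with a logarithm of vanishing mean oscillation. Theorem \ref{T:main2} is proved in Section \ref{S:Spectrum}. Theorem \ref{T:main1} and the positive part of Theorem \ref{T:main3} are proved in Section \ref{S:Subspaces}. The last two sections contain examples, and the one in Section \ref{S:Sharp} completes the proof of Theorem \ref{T:main3}.

\medskip
\paragraph{\bf Notation}
Normalized Lebesgue measure on $\BT$ is $m$, the length of an arc $I$ is $|I|$, and $p'$ is the conjugate exponent of $p$. We write $\wtil a(z)=a(\overline z)$. The positive constants $c$ and $C$ may change from line to line.

\section{Background and a lower estimate for Toeplitz operators}\label{S:Review}

We identify the dual of $H^p$ with $H^{p'}$ through the bilinear pairing $\langle f,g\rangle=\int f\,\wtil g\,dm$. The adjoint of $T_a$ is then $T_a'=T_{\wtil a}$. We need the following familiar fact:
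\begin{equation}\label{notonto}
\text{if $0\in\cR(a)$, then $T_a$ is not surjective.}
\end{equation}
Indeed, surjectivity gives $\|\wtil a g\|_{p'}\geq c\|g\|_{p'}$ on $H^{p'}$. Multiplying by powers of $\overline z$ extends this to a dense subset of $L^{p'}$, so $|a|\geq c$ almost everywhere.

For $\psi\in L^1$ let $\psi_I$ be the mean of $\psi$ over the arc $I$, and put
\[
[\psi]_\ell=\sup_{|I|\leq\ell}\frac1{|I|}\int_I|\psi-\psi_I|\,d\theta,\qquad \|\psi\|_*=[\psi]_{2\pi}.
\]
Then $\psi\in\VMO$ means that $[\psi]_\ell\to0$ as $\ell\to0$. For $0<\ell\leq1$ let $S_\ell\psi(z)$ be the mean of $\psi$ over the arc of length $\ell$ centered at $z$. This convolution operator commutes with $\BP$. We use the standard estimates
\begin{equation}\label{BMO}
\begin{gathered}
\|\BP\psi\|_*\leq C\|\psi\|_*,\qquad
\|S_\ell\psi-\widehat\psi(0)\|_\infty\leq C\|\psi\|_*\log(e/\ell),\\
\|\psi-S_\ell\psi\|_*\leq C[\psi]_\ell;
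\end{gathered}
\end{equation}
see \cite[Chapter VI]{G07}. For the last one, note that on arcs of length at most $\ell$ both $\psi$ and $S_\ell\psi$ have mean oscillation at most $[\psi]_\ell$, while on longer arcs the mean of $|\psi-S_\ell\psi|$ is at most $C[\psi]_{2\ell}\leq C[\psi]_\ell$.

Furthermore, by the theorems of John--Nirenberg and Hunt--Muckenhoupt--Wheeden \cite[Chapter VI]{G07}, for each $1<q<\infty$ there are $\eta_q,C_q>0$ such that $\|b\|_*\leq\eta_q$ implies
\begin{equation}\label{weight}
e^{|b|}\in L^q\quad\text{and}\quad \|e^b\,\BP h\|_q\leq C_q\|e^bh\|_q\quad\text{for } h\in\textstyle\bigcup_{r>1}L^r.
\end{equation}

The next result is the Wiener--Hopf factorization argument, with control of the constant and without the usual requirement that the symbol be bounded away from zero.

\begin{proposition}\label{P:VMO}
Let $a=z^\ka e^\psi\in L^\infty$ with $\ka\in\BZ$ and $\psi\in\VMO$. Then
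\[
\dim\kernel T_a=\max\{-\ka,0\},\qquad \codim\overline{\Ran T_a}=\max\{\ka,0\}.
\]
Moreover, there are $\eta\in(0,1)$ and $C\geq1$, depending only on $p$, with the following property. If $\ka\geq0$, $0<\ell\leq1$ and $[\psi]_\ell\leq\eta$, then
\begin{equation}\label{lower}
\|af\|_p\leq\exp\big(C(1+\|\psi\|_*)\log(e/\ell)\big)\,\|T_af\|_p\qquad(f\in H^p).
\end{equation}
\end{proposition}

\begin{proof}[\bf Proof]
Put $\psi_+=\BP\psi$ and $\psi_-=\psi-\psi_+$. By \eqref{BMO}, each of these is the sum of a bounded function and a function with arbitrarily small seminorm $\|\cdot\|_*$. Hence, by \eqref{weight}, the outer functions $e^{\pm\psi_+}$ and the complex conjugates of $e^{\pm\psi_-}$ belong to $H^q$ for every $q<\infty$.

Let $f\in H^p$. Then $af=T_af+h$, where $h$ has Fourier coefficients of negative index only. The same holds for $e^{-\psi_-}h$. Multiplying by $e^{-\psi_-}$ and applying $\BP$ in $L^r$, with $1<r<p$, we get
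\begin{equation}\label{WH}
\BP(z^\ka e^{\psi_+}f)=\BP(e^{-\psi_-}T_af).
\end{equation}
So $T_af=0$ forces $e^{\psi_+}f$ to be a polynomial of degree less than $-\ka$, and to be zero if $\ka\geq0$. Conversely, if $u$ is such a polynomial, then $ae^{-\psi_+}u=z^\ka ue^{\psi_-}$ is annihilated by $\BP$. This gives the dimension of the kernel. The same result for $\wtil a=z^{-\ka}e^{\wtil\psi}$ on $H^{p'}$ gives the codimension of the closure of the range.

If $\ka\geq0$, then \eqref{WH} reads $af=e^{\psi_-}\BP(e^{-\psi_-}T_af)$. Write $\psi_-=S_\ell\psi_-+b$. By \eqref{BMO},
\[
\|S_\ell\psi_-\|_\infty\leq C\|\psi\|_*\log(e/\ell),\qquad \|b\|_*\leq C[\psi]_\ell.
\]
For small $\eta$ we have $\|b\|_*\leq\eta_p$, and \eqref{lower} follows from \eqref{weight}.
\end{proof}

\section{The parts of the spectrum of $T_\om$}\label{S:Spectrum}

In this section we show that Proposition \ref{P:VMO} applies to $\om-\la$ for almost every $\la$, and we deduce Theorem \ref{T:main2}.

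\begin{theorem}\label{T:log}
Let $\om\in\cK_0$. For almost every $\la\in\BC$ there is $\psi_\la\in\VMO$ such that
\[
\om-\la=z^{\ka(\la)}e^{\psi_\la}.
\]
If $\om\in\cK_\ga$ with $\ga>1$, and $0<\eta<1$, then there are measurable functions $N\geq1$ and $0<\ell\leq1$ on $\BC$ such that $\|\psi_\la\|_*\leq N(\la)$ and $[\psi_\la]_{\ell(\la)}\leq\eta$ almost everywhere, and such that $\big(\log(N\log(e/\ell))\big)^\ga$ is locally integrable.
\end{theorem}

The proof rests on two lemmas. The first uses the truncation method known from elliptic equations with measure data \cite{BG89}. The second is the elementary half of Varopoulos' description of functions of bounded mean oscillation \cite{V77}.

\begin{lemma}\label{L:energy}
Let $Q$ be an open square with side $h$, and let $F:Q\to\BC$ be smooth and nonzero almost everywhere. Suppose that
\begin{equation}\label{density}
\int_{\{|F|<t\}}|\nabla F|^2\,dA\leq Mt^2\qquad\text{for all }t>0.
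\end{equation}
Then $\int_Q|\nabla F|/|F|\,dA\leq C\sqrt M(1+M)h$, with an absolute constant $C$.
\end{lemma}

\begin{proof}[\bf Proof]
Neither side of the implication changes if $F$ is multiplied by a positive constant. So we may assume that $0$ is a median of $u=\log|F|$. For $k\in\BZ$ let $E_k=\{k\leq u<k+1\}$. By \eqref{density},
\begin{equation}\label{layer}
\int_{E_k}|\nabla F|^2/|F|^2\,dA\leq e^2M.
\end{equation}
For integers $k\geq0$ and $L\geq1$ put $\alpha_k=A(\{u\geq k\})^{1/2}$ and $v=\min\{\max\{u-k,0\},L\}$. The function $v$ is locally Lipschitz and vanishes on at least half of $Q$. The Sobolev--Poincar\'e inequality, the Cauchy--Schwarz inequality and \eqref{layer} give
\[
L\alpha_{k+L}\leq\|v\|_{L^2(Q)}\leq C\|\nabla v\|_{L^1(Q)}\leq C\sqrt{LM}\,\alpha_k.
\]
Hence there is $L\leq C(1+M)$ with $\alpha_{k+L}\leq\alpha_k/2$ for all $k\geq0$, and so $\sum_{k\geq0}\alpha_k\leq2Lh$. The same argument applies to $-u$. Thus $\sum_{k\in\BZ}A(E_k)^{1/2}\leq4Lh$. By \eqref{layer}, the integral of $|\nabla F|/|F|$ over $E_k$ is at most $e\sqrt M A(E_k)^{1/2}$. Now sum over $k$.
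\end{proof}

For an open interval $I$ put $Q_I=I\times(0,|I|)$, with coordinates $(\theta,y)$.

\begin{lemma}\label{L:trace}
Let $G$ be smooth on $Q_I$ outside a finite set, with $\nabla G\in L^1(Q_I)$. Then $g(\theta)=\lim_{y\downarrow0}G(\theta,y)$ exists almost everywhere, and $\int_I|g-g_I|\,d\theta\leq6\int_{Q_I}|\nabla G|\,dA$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $V=\int_{Q_I}|\nabla G|\,dA$. Choose a horizontal section of $Q_I$ that avoids the finite set and on which the integral of $|\nabla G|$ is at most $2V/|I|$. Let $g_0$ be a value of $G$ on this section. For almost every $\theta$ the gradient is integrable on the vertical section, so $g(\theta)$ exists and
\[
|g(\theta)-g_0|\leq\int_0^{|I|}|\nabla G(\theta,y)|\,dy+2V/|I|.
\]
Thus $\int_I|g-g_0|\,d\theta\leq3V$. Replacing $g_0$ by $g_I$ costs at most a factor $2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:log}]
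We proceed in four steps.

\smallskip
\paragraph{\it Step 1.} We specify the exceptional set. Let $R_y=\{e^{-y}<|z|<1\}$ for $0<y<\infty$, and $R_\infty=\BD$. Put
\begin{align*}
E(y)&=\int_{R_y}|\nabla\Om|^2\,dA=2\pi\sum_{n\neq0}|n|\,|\widehat\om(n)|^2(1-e^{-2|n|y}),\\
M_y(\la)&=\sup_{t>0}\frac1{t^2}\int_{R_y\cap\{|\Om-\la|<t\}}|\nabla\Om|^2\,dA,
\end{align*}
and let $\nu(\la)$ be the number of zeroes of $\Om-\la$ in $\BD$. Up to a constant factor, $M_y$ is the Hardy--Littlewood maximal function of a measure of mass $E(y)$. The weak type inequality and the area formula therefore give
\begin{equation}\label{weak}
A(\{M_y>s\})\leq CE(y)/s,\qquad A(\Om(R_y))\leq E(y),\qquad \int\nu\,dA\leq E(\infty).
\end{equation}
As $y\downarrow0$, the function $M_y$ decreases and $E(y)\to0$. Together with Sard's theorem this shows that almost every $\la$ is a regular value of $\Om$ with $\nu(\la)<\infty$, $M_\infty(\la)<\infty$ and $\lim_{y\downarrow0}M_y(\la)=0$. Fix such a $\la$ in Steps 2 and 3.

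\smallskip
\paragraph{\it Step 2.} We construct $\psi_\la$. Let $F=\Om-\la$, with zeroes $a_1,\dots,a_\nu$. Let $b_j(z)$ be $(z-a_j)/(1-\overline a_jz)$ if $J_\Om(a_j)>0$, and the complex conjugate of this quotient otherwise. The function $F/\prod b_j$ has winding number zero on small circles around each $a_j$. So it has a smooth single-valued logarithm $G$ on $\BD\setminus\{a_1,\dots,a_\nu\}$, and
\[
|\nabla G|\leq|\nabla F|/|F|+\sum_j|\nabla b_j|/|b_j|.
\]
We transfer these functions to $Q_I$, for $|I|\leq2\pi$, by $z=e^{i\theta-y}$. This is an injective conformal map of $Q_I$ into $R_{|I|}$, and the left side of \eqref{density} is conformally invariant. Hence \eqref{density} holds for $F$ with $M=M_{|I|}(\la)$, and for each $b_j$ with $M=2\pi$. By Lemmas \ref{L:energy} and \ref{L:trace}, $G$ has radial limits $g\in L^1$ with
\[
\|g\|_*\leq C\big((1+M_\infty(\la))^2+\nu(\la)\big).
\]
By Fatou's theorem, $\om-\la=e^g\prod b_j$ almost everywhere. On $\BT$ we have $b_j=z^{\pm1}e^{i\beta_j}$, where the sign is that of $J_\Om(a_j)$ and $\beta_j$ is continuous and real with $|\beta_j|\leq\pi$. Put $\psi_\la=g+i\sum\beta_j$. Then $\om-\la=z^{\ka(\la)}e^{\psi_\la}$ and, with an absolute constant $C\geq1$,
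\[
\|\psi_\la\|_*\leq N(\la):=C\big((1+M_\infty(\la))^2+\nu(\la)\big).
\]

\smallskip
\paragraph{\it Step 3.} We estimate the oscillation on short arcs. Suppose that $\la\notin\Om(R_y)$ and $|I|\leq\ell\leq y\leq1$. Then each $b_j$ has a logarithm on $Q_I$ that is continuous up to $I$. The function $G+\sum\log b_j$ is a logarithm of $F$ on $Q_I$, and its boundary function is $\psi_\la+i\ka(\la)\theta$ plus a constant. Applying the two lemmas to this logarithm gives
\begin{equation}\label{small}
[\psi_\la]_\ell\leq C\sqrt{M_y(\la)}\,(1+M_y(\la))+\nu(\la)\ell.
\end{equation}
Since $F$ has finitely many zeroes, $\la\notin\Om(R_y)$ for all small $y$. Hence $\psi_\la\in\VMO$.

\smallskip
\paragraph{\it Step 4.} Now let $\om\in\cK_\ga$. Choose $s>0$ so that $C\sqrt s(1+s)\leq\eta/2$, with $C$ as in \eqref{small}. Put $y_k=\exp(-e^k)$, and let $k(\la)$ be the least integer $k\geq1$ with $M_{y_k}(\la)\leq s$ and $\la\notin\Om(R_{y_k})$. Set
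\[
\ell(\la)=\min\{y_{k(\la)},\ \eta/(2N(\la))\}.
\]
Then $[\psi_\la]_{\ell(\la)}\leq\eta$ by \eqref{small}, and $\log(N\log(e/\ell))\leq C(\log N+k(\la))$.

By \eqref{weak} we have $A(\{N>t\})\leq Ct^{-1/2}$ for large $t$, so $(\log N)^\ga$ is locally integrable. Again by \eqref{weak},
\begin{align*}
\sum_{k\geq1}k^{\ga-1}A(\{\la\mid k(\la)>k\})&\leq C\sum_{k\geq1}k^{\ga-1}E(y_k)\\
&\leq C\sum_n|n|\,|\widehat\om(n)|^2\sum_{k\geq1}k^{\ga-1}\min\{1,|n|y_k\}.
\end{align*}
For $k>1+\log\log(|n|+16)$ we have $|n|y_k\leq\exp(-e^k/2)$. So the inner sum is at most $C(\log\log(|n|+16))^\ga$, and the whole expression is finite. Hence $k(\la)^\ga$ is locally integrable as well.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:main2}]
The two dimension formulas follow from Theorem \ref{T:log} and Proposition \ref{P:VMO}, and they identify the point and residual spectrum. Let $\la$ be as in Theorem \ref{T:log} with $\ka(\la)=0$, so that $T_\om-\la$ is injective with dense range. If $\la\notin\cR(\om)$, then $T_\om-\la$ is bounded below by \eqref{lower}, hence invertible. If $\la\in\cR(\om)$, then it is not surjective by \eqref{notonto}.
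\end{proof}

\section{Spectral subspaces of $T_\om$}\label{S:Subspaces}

Throughout this section $\om$ satisfies (a), (b) or (c) of Theorem \ref{T:main1}. In cases (a) and (b) we put $U=\BC$. For almost every $\la\in U$ we have
\begin{equation}\label{fact}
\om-\la=z^{\ka(\la)}e^{\psi_\la}\quad\text{with }\ka(\la)\in\BZ,\ \psi_\la\in\VMO.
\end{equation}
In case (a) this is Theorem \ref{T:log}. In the other cases $\om(\BT)\cap U$ has area zero, and \eqref{fact} holds for every $\la\notin\om(\BT)$, with $\psi_\la$ continuous and $\ka(\la)$ the winding number.

We say that an operator $T$ on $X$ \emph{satisfies $(\beta)$ on $U$} if for every open disc $D$ with $\overline D\subset U$ and every compact $L\subset D$ there is a constant $C$ such that
\begin{equation}\label{beta}
\sup_{\la\in L}\|f(\la)\|\leq C\sup_{\la\in D}\|(T-\la)f(\la)\|\qquad\text{for all analytic }f:D\to X.
\end{equation}
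For $U=\BC$ this implies property $(\beta)$.

\begin{theorem}\label{T:beta}
If $\ka\geq0$ almost everywhere on $U$, then $T_\om$ satisfies $(\beta)$ on $U$.
\end{theorem}

We need the following theorem of Domar \cite{D57}. Its short proof is included because our majorants are valid only almost everywhere.

\begin{lemma}\label{L:Domar}
Let $D$ be an open disc, and let $W\geq1$ be measurable with $J=\int_D(\log W)^\ga dA<\infty$ for some $\ga>1$. Then the analytic functions $g$ on $D$, with values in a Banach space, that satisfy $\|g\|\leq e^W$ almost everywhere are uniformly bounded on each compact set $L\subset D$.
\end{lemma}

\begin{proof}[\bf Proof]
The function $u=\log^+\|g\|$ is continuous and subharmonic. The numbers $l_k=A(\{e^k\leq u<e^{k+1}\})$ satisfy $\sum_{k\geq1}k^\ga l_k\leq J$. Let $k\geq2$ and $u(\la)\geq e^k$. If $u<e^{k+1}$ on a closed disc in $D$ with center $\la$ and radius $r$, then the mean value inequality gives
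\[
\pi r^2e^k\leq\pi r^2e^{k-1}+e^{k+1}(l_{k-1}+l_k),
\]
so that $r<r_k:=2(l_{k-1}+l_k)^{1/2}+2^{-k}$. By the Cauchy--Schwarz inequality,
\[
\sum_{k\geq n}r_k\leq CJ^{1/2}n^{(1-\ga)/2}+2^{1-n}.
\]
Choose $n\geq2$, independently of $g$, so that this is less than $\frac12\dist(L,\partial D)$. If $u(\la_n)\geq e^n$ for some $\la_n\in L$, we successively find points $\la_k$ with $|\la_{k+1}-\la_k|\leq r_k$ and $u(\la_k)\geq e^k$. They stay in a compact subset of $D$, which contradicts the continuity of $u$. Thus $u<e^n$ on $L$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:beta}]
Let $f:D\to H^p$ be analytic with $\|(T_\om-\la)f(\la)\|_p\leq1$ on $D$. Consider the analytic $L^p$-valued function $g(\la)=(\om-\la)f(\la)$. If the closed disc with center $\mu$ and radius $r$ lies in $D$, then
\[
rf(\mu)=\int_\BT\big(r-\overline{(\om-\mu)}\,\zeta\big)f(\mu+r\zeta)\,dm(\zeta).
\]
Since $|r-\overline{(\om-\mu)}\zeta|=|\om-\mu-r\zeta|$, we obtain $r\|f(\mu)\|_p\leq\max_{\zeta\in\BT}\|g(\mu+r\zeta)\|_p$. So it suffices to bound $g$ on compact subsets of $D$, independently of $f$. Let $\eta$ be as in Proposition \ref{P:VMO}.

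\smallskip
\paragraph{\it Case \textup{(a)}.} By \eqref{lower} and Theorem \ref{T:log} we have $\|g\|_p\leq e^W$ almost everywhere, where $W=CN\log(e/\ell)$ and $(\log W)^\ga$ is integrable on $D$. Lemma \ref{L:Domar} applies.

\smallskip
\paragraph{\it Case \textup{(b)}.} Regard $\om$ as a function of $\theta$. Let $\mu_0$ be the center of $D$, and put $v=|\om-\mu_0|$. Since $v$ is absolutely continuous, almost all of its level sets are finite, it maps null sets to null sets, and its critical values form a null set. So there are radii $r$, arbitrarily close to the radius of $D$ and smaller than it, such that $Z=\{v=r\}$ is finite and at each point of $Z$ the function $\om$ is differentiable and $v'\neq0$. Fix such an $r$, and let $\Gamma$ be the circle $|\la-\mu_0|=r$.

For $\la\in\Gamma\setminus\om(Z)$ put $d=\min\{\frac12,\dist(\la,\om(Z))\}$, and let $s(\theta)=\dist(\theta,Z)$. If $Z$ is empty, take $d=\frac12$ and $s=1$. The constants below do not depend on $\la$. We have $|\om-\la|\geq|v-r|\geq cs$ and $|\om-\la|\geq d-Cs$. Hence
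\begin{equation}\label{transv}
|\om-\la|\geq c(s+d).
\end{equation}
In particular $\la\notin\om(\BT)$. Since the winding number is locally constant, $\ka(\la)\geq0$.

On each of the finitely many intervals of $[0,2\pi]\setminus Z$ either $v<r$ or $v>r$. If $v<r$, then $\om-\la$ stays in a half plane bounded by a line through $0$. If $v>r$, the same holds for $(\om-\la)/(\om-\mu_0)$. Thus a continuous argument of $\om-\la$ on $[0,2\pi]$ has oscillation at most $C$. Together with \eqref{transv} this gives $\ka(\la)\leq C$ and $\|\psi_\la\|_*\leq C|\log d|$.

Let $\ep>0$. By differentiability at the points of $Z$ there is $s_0>0$ such that
\[
|\om(\theta)-\om(\theta')|\leq C|\theta-\theta'|+\ep s(\theta)\qquad\text{if } s(\theta)\leq s_0\text{ and }|\theta-\theta'|\leq s_0.
\]
Where $s(\theta)>s_0$ we use the uniform continuity of $\om$. In view of \eqref{transv}, taking first $\ep$ and then $c_0$ small, we find that a continuous logarithm of $\om-\la$ varies by at most $\eta/2$ on every arc of length $\ell=c_0d$, and that $\ka(\la)\ell\leq\eta/2$. Thus $[\psi_\la]_\ell\leq\eta$, and \eqref{lower} gives $\log\|g(\la)\|_p\leq C|\log d|^2$. The right side is integrable on $\Gamma$ and independent of $f$. Its Poisson integral bounds the subharmonic function $\log\|g\|_p$ inside $\Gamma$.

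\smallskip
\paragraph{\it Case \textup{(c)}.} Let $\alpha$ be the H\"older order. For $\la\in D\setminus\om(\BT)$ put $d=\min\{\frac12,\dist(\la,\om(\BT))\}$ and $\ell=cd^{1/\alpha}$. For small $c$, a continuous logarithm of $\om-\la$ varies by at most $\eta/4$ on every arc of length $\ell$. Summing around the circle gives $|\ka(\la)|\ell\leq\eta/2$ and $\|\psi_\la\|_*\leq C/\ell$. Hence $[\psi_\la]_\ell\leq\eta$. By \eqref{lower} we have $\|g\|_p\leq e^W$ almost everywhere, with $\log W\leq C|\log d|$. Again Lemma \ref{L:Domar} applies.
\end{proof}

For an operator $T$ on $X$ and a compact set $F\subset\BC$, let $\cX_T(F)$ be the space of all $x\in X$ for which there is an analytic $f:\BC\setminus F\to X$ with $(T-\la)f(\la)=x$. This space is invariant under every operator that commutes with $T$. The next lemma is a local form of Bishop's duality \cite{B59}.

\begin{lemma}\label{L:dual}
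Let $T$ be an operator on a reflexive Banach space $X$.
\begin{itemize}
\item[(i)] If $T'$ satisfies $(\beta)$ on $U$, and $D$ is an open disc with center $\mu$ and $\overline D\subset U$, then $X=\Ran(T-\mu)+\cX_T(\overline D)$.
\item[(ii)] If $F_1$ and $F_2$ are disjoint compact sets, then $\cX_{T'}(F_2)$ annihilates $\cX_T(F_1)$.
\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof]
(i) Let $x\in X$. By \eqref{beta} and the Hahn--Banach theorem there is a bounded functional $\Lambda$ on the space of bounded analytic functions $Y:D\to X'$ such that $\Lambda\big((T'-\cdot\,)Y\big)=\langle x,Y(\mu)\rangle$ for all $Y$. Define $x_0\in X$ and an analytic function $h:\BC\setminus\overline D\to X$ by
\[
\langle x_0,y\rangle=\Lambda(y),\qquad \langle h(\zeta),y\rangle=\Lambda\big(y/(\,\cdot-\zeta)\big)\qquad(y\in X').
\]
Taking $Y(\la)=y/(\la-\zeta)$ gives $(T-\zeta)h(\zeta)-x_0=x/(\mu-\zeta)$. Equivalently,
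\[
x-(T-\mu)x_0=(T-\zeta)\big((\mu-\zeta)h(\zeta)-x_0\big)\qquad(\zeta\notin\overline D).
\]
Thus $x-(T-\mu)x_0\in\cX_T(\overline D)$.

(ii) Let $(T-\la)f(\la)=x$ off $F_1$ and $(T'-\la)h(\la)=y$ off $F_2$. The functions $\langle f(\la),y\rangle$ and $\langle x,h(\la)\rangle$ agree off $F_1\cup F_2$, so together they define an entire function. Near infinity it equals $-\langle x,y\rangle\la^{-1}+O(\la^{-2})$. By Liouville's theorem, $\langle x,y\rangle=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:main1}]
Suppose that \eqref{fact} holds with $\ka(\la)\neq0$ for some $\la$. By Proposition \ref{P:VMO}, either the kernel of $T_\om-\la$ has finite positive dimension, or the closure of its range has finite positive codimension. Either subspace is hyperinvariant.

Otherwise $\ka=0$ almost everywhere on $U$. The symbol $\wtil\om$ satisfies the same hypotheses as $\om$, with $\ka$ replaced by $-\ka$. By Theorem \ref{T:beta}, both $T=T_\om$ and $T'=T_{\wtil\om}$ satisfy $(\beta)$ on $U$. The set $\cR(\om)\cap U$ contains two distinct points $\mu_1,\mu_2$, because $\om$ is nonconstant and, in case (c), $\om(\BT)$ is connected. Choose disjoint closed discs $F_1,F_2\subset U$ with these centers. By \eqref{notonto}, neither $T-\mu_1$ nor $T'-\mu_2$ is surjective. So Lemma \ref{L:dual}(i), applied to $T$ and to $T'$, shows that $\cX_T(F_1)$ and $\cX_{T'}(F_2)$ are nonzero. By Lemma \ref{L:dual}(ii), the closure of $\cX_T(F_1)$ is a nontrivial hyperinvariant subspace.
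\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:main3}]
If $\si_{\rm p}(T_\om)$ has area zero, then $\ka\geq0$ almost everywhere by Proposition \ref{P:VMO}, and $T_\om$ has property $(\beta)$ by Theorem \ref{T:beta}. If $\si_{\rm r}(T_\om)$ has area zero too, then $\ka=0$ almost everywhere, and $T_\om'=T_{\wtil\om}$ also has property $(\beta)$. An operator is decomposable if and only if it and its adjoint have property $(\beta)$; see \cite[Sections 1.2 and 2.5]{LN00}. The last assertion is proved in Example \ref{E:sharp}.
\end{proof}

\section{The spectrum may be branched everywhere, or thick}\label{S:Examples}

The symbols in this section and the next are even, that is, $\wtil\om=\om$. For an even symbol in $\cK_0$ we have $\Om(\overline z)=\Om(z)$, so the two counts in \eqref{kappa} are equal and $\ka=0$ almost everywhere. By Theorem \ref{T:main2}, the set $\si_{\rm p}(T_\om)\cup\si_{\rm r}(T_\om)$ then has area zero.

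\begin{example}
Let $\Gamma:[-1,1]\to\BC$ be H\"older continuous of order greater than $1/2$, and let $\om(e^{i\theta})=\Gamma(\cos\theta)$. All winding numbers vanish, so $\si(T_\om)=\Gamma([-1,1])$, and $T_\om$ is decomposable by Theorem \ref{T:main3}. The spectrum can be the von Koch arc. With $\Gamma$ Lipschitz it can be any continuum of finite length, for instance a dendrite with a dense set of branch points. Neither set lies on a Lipschitz arc near any of its points, and neither has a convex polynomial hull. So the criteria of \cite{P83,P86,MT26} recalled in the introduction do not apply. \hfill$\Box$
\end{example}

\begin{example}
Let $G\subset\BC$ be any bounded domain. Then there is $\om\in\bigcap_\ga\cK_\ga$ such that $T_\om$ is decomposable and $\si(T_\om)=\cR(\om)=\overline G$.\medskip

To see this, take a Lipschitz path $\Gamma:[0,\infty)\to G$ with dense image. Put $u(e^{i\theta})=\log\log(e\pi/|\theta|)$ for $0<|\theta|\leq\pi$, and $\om=\Gamma\circ u$. Then $\om$ is even and $\cR(\om)=\overline G$. Splitting the integral at $|\theta|=2t$ gives
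\[
\|\om(e^{it}\,\cdot)-\om\|_2^2\leq C\|u(e^{it}\,\cdot)-u\|_2^2\leq Ct/\log^2(e\pi/t)\qquad(0<t\leq\pi).
\]
The right side is integrable against $t^{-2}(\log\log(16\pi/t))^\ga\,dt$. By Parseval's identity, $\om\in\cK_\ga$ for every $\ga$, so $T_\om$ is decomposable. If $\la\notin\overline G$, then $\Gamma-\la$ has a Lipschitz logarithm. Since $u\in\VMO$, the symbol $\om-\la$ has a logarithm in $\VMO$, and $T_\om-\la$ is invertible by Proposition \ref{P:VMO}. \hfill$\Box$
\end{example}

\section{The double logarithm cannot be omitted}\label{S:Sharp}

In the last example the symbol runs through infinitely many long thin loops, each on a very short arc. The loops cost little energy, but they produce such accurate approximate eigenvectors of the adjoint that the spectrum cannot be cut across them.

\begin{example}\label{E:sharp}
Put
\[
w_j=2^{-j},\qquad \de_j=\exp(-e^{j2^j}),\qquad \ep_j=\de_j^{w_j/2},\qquad \zeta_j=e^{i(1+1/j)},
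\]
and, with the principal branch and a sufficiently large $j_0$,
\[
\om_j(z)=\Big(\frac{\de_j}{1+\de_j-\overline\zeta_jz}\Big)^{w_j},\qquad
\om=\sum_{j\geq j_0}(\om_j+\wtil\om_j).
\]
Then $\om\in\cK_\ga$ for all $\ga<1$, the set $\si_{\rm p}(T_\om)\cup\si_{\rm r}(T_\om)$ has area zero, and $T_\om$ is not decomposable on any $H^p$.\medskip

We verify these claims in three steps. The constants do not depend on $j$.

\smallskip
\paragraph{\it Step 1.} We show that $\om\in\cK_\ga$. On $\BT$ we have $|\om_j|\leq1$, and $|\om_j|\leq\ep_j$ outside the arc $|z-\zeta_j|<\de_j^{1/2}$. Choose $j_0$ so that these arcs and their complex conjugates are pairwise disjoint and $\sum_{j\geq j_0}\ep_j<1/100$. Then $\om$ is bounded.

The function $\om_j$ maps $\BD$ univalently into a sector of radius $1$ and angle $\pi w_j$. Hence $\sum_nn|\widehat\om_j(n)|^2\leq w_j/2$. The binomial series gives $|\widehat\om_j(n)|\leq(1+\de_j)^{-n}$. Using the first bound for $n\leq\de_j^{-2}$ and the second for $n>\de_j^{-2}$, we get for $0\leq\ga<1$
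\[
\sum_nn\big(\log\log(n+16)\big)^\ga|\widehat\om_j(n)|^2\leq Cj2^{-(1-\ga)j}+C\de_j.
\]
The square roots of these numbers are summable over $j$, so $\om\in\cK_\ga$. Since $\om$ is even, $\si_{\rm p}(T_\om)\cup\si_{\rm r}(T_\om)$ has area zero.

\smallskip
\paragraph{\it Step 2.} We find the approximate eigenvectors. Let $j$ be large and put $c_j=\sum_{j_0\leq i<j}(\om_i+\wtil\om_i)(\zeta_j)$, so that $|c_j|<1/50$. Write $\om-\om_j-c_j=\chi_j+\tau_j$, where
\[
\chi_j=\sum_{j_0\leq i<j}(\om_i+\wtil\om_i)-c_j,\qquad \tau_j=\wtil\om_j+\sum_{i>j}(\om_i+\wtil\om_i).
\]
Since $|\om_i'|\leq1/\de_i$ on $\overline\BD$, we have $|\chi_j(z)|\leq2j\de_{j-1}^{-1}|z-\zeta_j|$. Moreover $|\tau_j|\leq C$ on $\BT$, and $|\tau_j(z)|\leq C\ep_j$ for $|z-\zeta_j|\leq cj^{-2}$.

Let $Q_j$ be the rectangle $0\leq\re s\leq2^j$, $|\im s|\leq1$. For $s\in Q_j$ put
\[
a(s)=\zeta_j(1-\de_je^s),\qquad \la(s)=\om_j(a(s))+c_j=(1+e^s)^{-w_j}+c_j.
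\]
The point $a=a(s)$ satisfies $1-|a|\geq c|a-\zeta_j|\geq c\de_j$. So the kernel $k_a(z)=(1-a\overline z)^{-1}$ satisfies $|k_a(z)|\leq C/|z-\zeta_j|$ on $\BT$ and $\|k_a\|_{p'}\leq C\de_j^{-1/p}$. It follows that
\[
\|(\chi_j+\tau_j)k_a\|_{p'}\leq C\big(j\de_{j-1}^{-1}+j^2+\ep_j\de_j^{-1/p}\big)\leq C\ep_j\de_j^{-1/p}.
\]
Now $(\BP v)(a)=\int vk_a\,dm$ for $v\in L^p$. If $f\in H^p$, then $(\om_j-\om_j(a))f$ belongs to $H^p$ and vanishes at $a$. Therefore
\begin{equation}\label{approx}
\de_j^{1/p}\,\big|\big((T_\om-\la(s))f\big)(a(s))\big|\leq C\ep_j\|f\|_p\qquad(f\in H^p,\ s\in Q_j).
\end{equation}

\smallskip
\paragraph{\it Step 3.} Suppose that $T_\om$ is decomposable. Take closed invariant subspaces $X_1,X_2$ corresponding to the cover $U_1=\{\re\la>0.6\}$, $U_2=\{\re\la<0.7\}$. The resolvent of $T_\om|X_1$ is bounded on $\re\la\leq0.5$, and that of $T_\om|X_2$ is bounded on $\re\la\geq0.8$. The function
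\[
x(z)=\de_j^{1-1/p}(1+\de_j-\overline\zeta_jz)^{-1}
\]
has norm at most $C$ in $H^p$. By the open mapping theorem, $x=x_1+x_2$ with $x_i\in X_i$ and $\|x_i\|_p\leq C$. Put $h_i(s)=\de_j^{1/p}x_i(a(s))$. These functions are analytic on $Q_j$, they satisfy $|h_i|\leq C$, and $h_1(s)+h_2(s)=(1+e^s)^{-1}$.

For large $j$ we have $\re\la(1)\geq0.8$. Hence $x_2=(T_\om-\la(1))f$ with $\|f\|_p\leq C$, and \eqref{approx} gives $|h_2(1)|\leq C\ep_j$. Thus $|h_1(1)|\geq1/4$ for large $j$. On the side $\re s=2^j$ of $Q_j$ we have $|1+e^s|^{-w_j}\to e^{-1}$ uniformly, so $\re\la(s)\leq0.5$ there. In the same way we obtain $|h_1|\leq C\ep_j$ on this side.

The harmonic function
\[
\sinh(\tfrac\pi2\re s)\cos(\tfrac\pi2\im s)/\sinh(\tfrac\pi2\,2^j)
\]
lies between $0$ and $1$ on this side and vanishes on the other three. Its value at $s=1$ is at least $e^{-2^{j+1}}$. The maximum principle now yields
\[
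\log|h_1(1)|\leq C+e^{-2^{j+1}}\log\ep_j=C-2^{-j-1}e^{(j-2)2^j}.
\]
The right side tends to $-\infty$, which contradicts $|h_1(1)|\geq1/4$. \hfill$\Box$
\end{example}

\end{document}
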